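\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Concentration on spheres and Clifford hypersurfaces]{The H\'enon equation and concentration on spheres and Clifford hypersurfaces for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B06; 35B33; 35B40; 35J61}
\keywords{H\'enon equation; Supercritical exponents; Concentration phenomena; Symmetry}

\begin{abstract}
We study the least energy solutions among the $O(m)\times O(n)$-invariant solutions of $-\Delta u=|x|^\alpha|u|^{p-2}u$ in the unit ball of $\R^{m+n}$, as $\alpha\to\infty$. Moreira dos Santos and Pacella proved that they concentrate on a sphere when $m=n$ and $2<p<2(m+1)/(m-1)$. We determine their behavior for all $m+n\ge3$ and all $p>2$. For large $\alpha$ they exist and have one sign. They concentrate on an $(m-1)$-sphere, on an $(n-1)$-sphere or on the minimal Clifford hypersurface, and the transitions occur exactly at the Sobolev exponents of dimensions $n+1$ and $m+1$. Both critical exponents are covered.
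\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the H\'enon problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
-\Delta u=|x|^\alpha|u|^{p-2}u\quad\text{in}\quad B,\\
u=0\quad\text{on}\quad\partial B,
\end{array}\right.
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\ge3$, the exponent $p>2$ is fixed and $\alpha$ is large. We write
\[
N=m+n,\qquad 1\le m\le n,\qquad x=(y_1,y_2)\in\R^m\times\R^n,
\]
and call a function \emph{doubly symmetric} if it depends only on $|y_1|$ and $|y_2|$.

The equation goes back to H\'enon's work on stellar clusters \cite{H}. Ni \cite{Ni} found radial solutions for $p<2(N+\alpha)/(N-2)$. For $p<2N/(N-2)$ and large $\alpha$, the solutions of least energy are nonradial \cite{SSW} and concentrate at a boundary point \cite{BW,CPY}. Badiale and Serra \cite{BS} used double symmetry to obtain nonradial solutions for some larger exponents. Moreira dos Santos and Pacella \cite[Theorem 1.1]{MP} then proved that, if
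\begin{equation}\label{old}
m=n\ge2\qquad\text{and}\qquad 2<p<\frac{2(m+1)}{m-1},
\end{equation}
the least energy doubly symmetric solutions concentrate on an $(m-1)$-sphere. Their proof transforms \eqref{P} into a subcritical H\'enon problem in $\R^{m+1}$, and it needs both conditions in \eqref{old}.

In the whole range found by Ni, positive solutions have been obtained by minimization in cones of angularly monotone functions. This was done by Cowan and Moameni \cite{CM} for $m=n$, see also Du \cite{Du}, and by Gladiali and Grossi \cite{GG} for $m=1$. As far as we know, the profile of these solutions as $\alpha\to\infty$ has not been determined, and their energy has not been compared with that of all other doubly symmetric solutions.

Our aim is to remove both restrictions in \eqref{old}. We first fix some notation. Solutions belong to $C^2(\overline B)$ and may change sign. We set
\[
E(u)=\int_B|\nabla u|^2dx,\qquad D=\frac{2p}{p-2},\qquad 2^*_d=\frac{2d}{d-2},\qquad 2^*_2=\infty .
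\]
On solutions, the usual energy functional equals $E/D$. A \emph{least energy doubly symmetric solution} is a minimizer of $E$ among the nontrivial doubly symmetric solutions of \eqref{P}.

For $x\neq0$ define $\theta(x)\in[0,\pi/2]$ by $|y_1|=|x|\cos\theta(x)$. The level sets of $\theta$ in $\partial B$ are the orbits of $O(m)\times O(n)$. The following ones play a role:
\[
\begin{array}{l|c|c}
\text{orbit }\Sigma&\text{angle }\theta_\Sigma&\text{codimension $d$ in }\R^N\\ \hline
\Sigma_1=S^{m-1}\times\{0\}&0&n+1\\
\Sigma_2=\{0\}\times S^{n-1}&\pi/2&m+1\\
\Sigma_3=S^{m-1}_{\cos\theta_*}\times S^{n-1}_{\sin\theta_*}&\theta_*&2
\end{array}
\]
Here $\cos^2\theta_*=(m-1)/(N-2)$, and $\Sigma_3$ is defined only for $m\ge2$. It is the minimal Clifford hypersurface of $\partial B$. We call one of these orbits \emph{admissible} if $p<2^*_d$, that is, if $d<D$. We write $|\Sigma|=\mathcal H^{N-d}(\Sigma)$.

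As in \cite{BW,CPY}, the limit problem is
\begin{equation}\label{L}
-\Delta U=e^{-t}|U|^{p-2}U\quad\text{in }\R^d_+=\{z=(z',t):t>0\},\qquad U\in\mathcal D^{1,2}_0(\R^d_+).
\end{equation}
For $2\le d<D$ we put
\[
S_d=\inf_{U\ne0}\frac{\int_{\R^d_+}|\nabla U|^2}{\big(\int_{\R^d_+}e^{-t}|U|^p\big)^{2/p}},\qquad e_d=S_d^{p/(p-2)} .
\]
A \emph{ground state} is a positive solution of \eqref{L} with $\int|\nabla U|^2=e_d$.

\begin{definition}
Let $\Sigma$ be admissible, of codimension $d$. Let $u_\alpha$ be positive doubly symmetric solutions, with maximum points $x_\alpha$. We say that $u_\alpha$ \emph{concentrates on} $\Sigma$ as $\alpha\to\infty$ if the following hold.
\begin{enumerate}[(i)]
\item $\alpha^{d-D}|\nabla u_\alpha|^2dx\rightharpoonup e_d\,\mathcal H^{N-d}|_\Sigma$ as measures on $\overline B$.
\item $\theta(x_\alpha)\to\theta_\Sigma$. If $\Sigma$ is $\Sigma_1$ or $\Sigma_2$, then $\theta(x_\alpha)=\theta_\Sigma$ for large $\alpha$.
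\item Every sequence $\alpha\to\infty$ has a subsequence along which $\alpha(1-|x_\alpha|)\to\ell\in(0,\infty)$ and, for some ground state $U=U(|z'|,t)$,
\[
\sup_{x\in B\setminus\{0\}}\Big|\alpha^{-\frac2{p-2}}u_\alpha(x)-U\big(\alpha|\theta(x)-\theta(x_\alpha)|,\alpha(1-|x|)\big)\Big|\to0 .
\]
\end{enumerate}
\end{definition}

In particular, for the whole family,
\[
E(u_\alpha)=(e_d|\Sigma|+o(1))\,\alpha^{D-d},\qquad \max u_\alpha\approx\alpha^{2/(p-2)},\qquad 1-|x_\alpha|\approx\alpha^{-1}.
\]
Our main result is the following.

\begin{theorem}\label{T1}
Let $1\le m\le n$, $m+n\ge3$ and $p>2$. For all large $\alpha$, problem \eqref{P} has a least energy doubly symmetric solution. Let $u_\alpha$ be any such solution. Up to a change of sign, and up to exchanging $y_1$ and $y_2$ if $m=n$, the solution $u_\alpha$ is positive for large $\alpha$ and concentrates on
\[
\begin{array}{lll}
\Sigma_1&\text{if}&2<p<2^*_{n+1},\\[2pt]
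\Sigma_2&\text{if}&2^*_{n+1}\le p<2^*_{m+1},\\[2pt]
\Sigma_3&\text{if}&p\ge2^*_{m+1}.
\end{array}
\]
\end{theorem}

For $m=n$ this shows that the bound on $p$ in \eqref{old} is sharp. From that exponent on, the concentration set is $S^{m-1}_{1/\sqrt2}\times S^{m-1}_{1/\sqrt2}$. The theorem also applies in $\R^3$, which the reduction of \cite{MP} does not reach. There the solutions concentrate on the two poles if $p<6$ and on the equator if $p\ge6$.

If $p>2^*_{n+1}$, the Rayleigh quotient has infimum zero on doubly symmetric functions, so the existence of $u_\alpha$ is itself part of the result. We obtain $U$ and $\ell$ along subsequences, whereas \cite{MP} states the limit $\ell$ for the whole family. We do not know whether the ground state of \eqref{L} is unique up to translations.

Theorem \ref{T1} rests on two results which identify the possible concentration sets.

\begin{theorem}\label{T2}
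For every admissible orbit $\Sigma$ and all large $\alpha$ there is a positive doubly symmetric solution of \eqref{P}, such that this family concentrates on $\Sigma$.
\end{theorem}

\begin{theorem}\label{T3}
Let $u_\alpha$ be doubly symmetric solutions of \eqref{P}, of any sign, with $E(u_\alpha)=O(\alpha^{D-2})$ as $\alpha\to\infty$. Then
\[
(1-|x|)^2|x|^{\alpha+2}|u_\alpha(x)|^{p-2}\to0
\]
uniformly outside every neighborhood of the union of the admissible orbits.
\end{theorem}

We now describe the proofs. Theorem \ref{T3} uses a small energy estimate in the spirit of Pacard \cite{Pac}, and Poho\v zaev identities. Such identities were used at higher critical exponents by Passaseo \cite{Pas}, and on intermediate scales by Devillanova and Solimini \cite{DS}. In the critical case the main term of our identity vanishes on $\partial B$. We therefore choose a vector field, conformal in the orbit space, for which the curvature terms have a favorable sign.

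For Theorem \ref{T2} we truncate the nonlinearity as del Pino and Felmer do in \cite{DF}. The orbit $\Sigma_3$ has the largest area, so the corresponding solution is not a local minimizer of the Rayleigh quotient. We find it by minimizing the maximum of the Dirichlet energy along a one-parameter group of deformations, a variant of Nehari's method. This requires no nondegeneracy for \eqref{L}. A different way to avoid nondegeneracy, for Schr\"odinger equations, is given in \cite{BT}.

Section \ref{S2} contains preliminaries, and Theorem \ref{T3} is proved in Section \ref{S3}. Section \ref{S4} describes the blow-up profile. Theorems \ref{T2} and \ref{T1} are proved in Section \ref{S5}.

\section{A change of variables and preliminary lemmas}\label{S2}
The letters $c,C$ denote positive constants independent of $\alpha$. We set
\[
a=\frac2{p-2}=\frac{D-2}2,\qquad b=\frac{N-2}2,\qquad \e=\frac1{\alpha+2-b(p-2)},
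\]
so that $\alpha\e\to1$. To a doubly symmetric solution $u$ we associate its Emden--Fowler transform
\[
w(\xi)=\e^a|x|^bu(x),\qquad \xi=(s,t)=\e^{-1}\big(\theta(x),-\log|x|\big).
\]
We regard $w$ as an invariant function on the cylinder $M_\e=S^{N-1}_{1/\e}\times(0,\infty)$. It vanishes at $t=0$, decays exponentially with its gradient as $t\to\infty$, and solves
\begin{equation}\label{W}
-\Delta w+b^2\e^2w=Ww,\qquad W:=e^{-t}|w|^{p-2}=\e^2|x|^{\alpha+2}|u|^{p-2}.
\end{equation}
By a solution of \eqref{W} we always mean such a function. On invariant functions,
\[
\Delta=\partial_t^2+\partial_s^2+\e\frac{V'}{V}(\e s)\,\partial_s,\qquad V(\theta)=|S^{m-1}||S^{n-1}|\cos^{m-1}\theta\,\sin^{n-1}\theta,
\]
where $|S^0|=2$. Unless stated otherwise, integrals on $M_\e$ are taken with respect to $d\omega=V(\e s)\,ds\,dt$, which is $\e^{N-2}$ times the Riemannian measure. Then
\[
\|w\|^2:=\int\big(|\nabla w|^2+b^2\e^2w^2\big)=\int Ww^2=\e^{D-2}E(u).
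\]
We often use Hardy's inequality $\int_0^\infty h^2t^{-2}dt\le4\int_0^\infty h_t^2\,dt$, for $h(0)=0$, on the lines $s=\text{const}$.

Let $g$ be a smooth invariant function and $X=X^s\partial_s+X^t\partial_t$ a smooth invariant vector field with $X^t=0$ at $t=0$. Assume that they and their derivatives grow at most polynomially. Multiplying \eqref{W} by $gw$ and by $X\cdot\nabla w$ gives
\begin{gather}
\int g\big(|\nabla w|^2+b^2\e^2w^2-Ww^2\big)=\frac12\int w^2\Delta g,\label{I1}\\
\int\Big[\Big(\frac{|\nabla w|^2+b^2\e^2w^2}2-\frac{Ww^2}p\Big)\operatorname{div}X-\nabla X(\nabla w,\nabla w)+X^t\frac{Ww^2}p\Big]=0.\label{I2}
\end{gather}

\begin{lemma}\label{L2}
Every solution of \eqref{W} satisfies $\e^2\int w^2\le C\e^{2/3}\|w\|^2$.
\end{lemma}
\begin{proof}
Identity \eqref{I2} with $X=t\partial_t$ gives $\int tWw^2\le p\|w\|^2$. Then \eqref{I1} with $g=t$ gives $b^2\e^2\int tw^2\le p\|w\|^2$. We conclude by Hardy's inequality, since $\int w^2\le(\int tw^2)^{2/3}(\int w^2t^{-2})^{1/3}$.
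\end{proof}

Put $\eta_0=1/(4N)$. For $0<\eta\le\eta_0$ we define
\[
Z_\eta(w)=\{\xi:\ t^2W(\xi)\ge\eta\},
\]
a compact subset of $\{t>0\}$. Let $f$ be a bounded Lipschitz function vanishing on $Z_\eta(w)$. Testing \eqref{W} with $f^2w$ and using Hardy's inequality, we get
\begin{equation}\label{Ag}
\int f^2Ww^2\le4\eta\int|\nabla(fw)|^2,\qquad(1-4\eta)\int|\nabla(fw)|^2\le\int|\nabla f|^2w^2 .
\end{equation}

\begin{lemma}\label{bar}
If a solution $w$ of \eqref{W} is positive somewhere, then $w/\sqrt t$ attains its maximum at a point of $Z_{\eta_0}(w)$.
\end{lemma}
\begin{proof}
The quotient tends to $0$ as $t\to0$ and as $t\to\infty$, so it has a maximum $M>0$. At a maximum point,
\[
0\le-\Delta(w-M\sqrt t)=\Big(W-b^2\e^2-\frac1{4t^2}\Big)w .\qedhere
\]
\end{proof}

We turn to \eqref{L}, with $2\le d<D$. By Hardy's inequality and a cut-off argument, $\mathcal D^{1,2}_0(\R^d_+)$ consists of the $H^1_{\rm loc}(\overline{\R^d_+})$ functions with zero trace and square integrable gradient. Let $Q\subset\R^{d-1}$ be a unit cube. For such functions,
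\[
\|U\|^2_{H^1(Q\times(i,i+1))}\le C(1+i)\int_{Q\times\R_+}|\nabla U|^2 .
\]
Sobolev's inequality and summation over $i$ yield
\begin{equation}\label{col}
\Big(\int_{Q\times\R_+}e^{-t/2}|U|^p\Big)^{2/p}\le C\int_{Q\times\R_+}|\nabla U|^2 .
\end{equation}
Summing over $Q$ shows that $S_d>0$. By symmetrization in $z'$, the infimum $S_d$ is approached by nonnegative compactly supported functions that are radial in $z'$.

\begin{lemma}\label{GS}
A nontrivial solution $U$ of \eqref{L} satisfies $\int|\nabla U|^2\ge e_d$. If equality holds, then $U$ or $-U$ is a ground state. Every ground state is symmetric about a hyperplane $\{z_1=\lambda_0\}$, with $\partial_1U<0$ for $z_1>\lambda_0$ and $\partial_1^2U<0$ for $z_1=\lambda_0$.
\end{lemma}
\begin{proof}
Testing \eqref{L} with $U^\pm$ shows that each nonzero part has Dirichlet energy at least $e_d$. With the strong maximum principle, this gives the first two claims.

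For the last one we use polarization, as in \cite{BWW}. Let $U_\lambda$ be the reflection of $U$ in $\{z_1=\lambda\}$. The function equal to $\max(U,U_\lambda)$ for $z_1<\lambda$ and to $\min(U,U_\lambda)$ for $z_1>\lambda$ has the same two norms as $U$. Hence it attains $S_d$ and solves \eqref{L}. Subtracting its reflection, we see that $|U-U_\lambda|$ is superharmonic in $\{z_1<\lambda\}$. So in that set $U-U_\lambda$ is positive, negative or identically zero.

Let $\{z_1=\lambda_0\}$ bisect the measure $e^{-t}U^pdz$. Then $U=U_{\lambda_0}$, and $U>U_\lambda$ in $\{z_1<\lambda\}$ for $\lambda>\lambda_0$. Hopf's lemma gives $\partial_1U<0$ for $z_1>\lambda_0$. Applied to the positive superharmonic function $-\partial_1U$, it gives $\partial_1^2U<0$ for $z_1=\lambda_0$.
\end{proof}

\section{Location of the blow-up set and proof of Theorem \ref{T3}}\label{S3}
In this section and the next we work with sequences $\e\to0$, and we omit the index.

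\begin{proposition}\label{loc}
Let $w$ be solutions of \eqref{W} with $\|w\|\le C$ as $\e\to0$. Fix $\eta\in(0,\eta_0]$ and let $(s,t)\in Z_\eta(w)$. Then $\e t\to0$, and every limit point of $\e s$ is the angle of an admissible orbit.
\end{proposition}

The proof needs four lemmas. The first is a version of the small energy estimate of \cite{Pac} that allows a weight and changes of sign.

\begin{lemma}\label{reg}
Let $K\in C^1(\overline B)$ satisfy $C_0^{-1}\le K\le C_0$ and $|\nabla K|\le C_0$. If $v\in C^2(\overline B)$ solves $-\Delta v=K|v|^{p-2}v$, then
\[
\min\{1,|v(0)|^p\}\le C(N,p,C_0)\int_B|v|^pdx .
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} We claim that for each $\kappa>0$ there are $r_0\in(0,1/4)$ and $\delta>0$ such that $\int_B|v|^p\le\delta$ implies
\begin{equation}\label{Mor}
r^{D-N}\int_{B_r(x_0)}|v|^p\le\kappa\qquad\text{for }|x_0|\le\tfrac12,\quad 0<r\le\tfrac{r_0}4 .
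\end{equation}
Put $v_r(x)=r^av(x_0+rx)$ and $K_r(x)=K(x_0+rx)$. Fix $k\ge\max\{3,p/(p-2)\}$, and let $\varphi=(1-|x|^2)_+^k$ and $\psi=2k(1-|x|^2)_+^{k-1}$. Then $\nabla\varphi=-\psi x$ and $\psi^{p/2}\le C\varphi$. Define
\[
A(r)=\int\varphi K_r|v_r|^p,\quad H(r)=\int\psi v_r^2,\quad F(r)=\frac12\int\varphi|\nabla v_r|^2-\frac Ap+\frac a2H .
\]
H\"older's inequality gives $H^{p/2}\le CA$. We test the equation of $v_r$ with $\varphi v_r$ and with $\varphi\,r\partial_rv_r$, where $r\partial_rv_r=av_r+x\cdot\nabla v_r$. This gives
\begin{gather}
F=\frac AD+\frac{rH'}4=\frac AD+\frac a2H+\frac14\int v_r^2\Delta\varphi,\label{F}\\
rF'=\int\psi\,(r\partial_rv_r)^2-\frac1p\int\varphi\,(r\partial_rK_r)|v_r|^p\ge-CrA.\notag
\end{gather}
Hence $(e^{C_1r}F)'\ge\frac{C_1}4re^{C_1r}H'$ for a constant $C_1$. Let $H^*=\sup_{(0,r_0]}H$. Integrating by parts from $r$ to $r_0$, we obtain
\[
F(r)\le C\big(|F(r_0)|+r_0H^*\big)\qquad\text{for }0<r\le r_0 .
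\]
Given $r_0$, the last expression in \eqref{F} allows us to choose $\delta$ so that $|F(r_0)|\le r_0$.

Since $H(0^+)=0$, the value $H^*$ is attained at a point where $H'\ge0$. At that point $A\le DF$, so $(H^*)^{p/2}\le Cr_0(1+H^*)$. Thus $H^*\to0$ as $r_0\to0$, uniformly in $v$ and $x_0$. Finally, by \eqref{F},
\[
c\,r^{D-N}\int_{B_{r/4}(x_0)}|v|^p\le\int_{r/2}^rA(\rho)\frac{d\rho}\rho\le C(r_0+H^*)\qquad\text{for }r\le r_0 .
\]
This proves the claim.

\emph{Step 2.} By gradient estimates we can fix $\kappa$ with the following property: if $|\Delta\tilde v|\le C_0|\tilde v|^{p-1}$ and $|\tilde v|\le2^a$ in $B$, and $\int_B|\tilde v|^p\le\kappa$, then $|\tilde v(0)|<1$. Take the corresponding $r_0$ and $\delta$, and put $r_1=r_0/4$. We may assume that $\int_B|v|^p\le\delta$.

Let $|x_0|\le1/4$ and $v(x_0)\neq0$. Let $x_1$ maximize $(r_1-|x-x_0|)^a|v(x)|$ on $\overline{B_{r_1}(x_0)}$, and put $\rho=(r_1-|x_1-x_0|)/2$ and $r=|v(x_1)|^{-1/a}$. If $r\le\rho$, then by \eqref{Mor} the function $\tilde v=r^av(x_1+r\,\cdot)$ contradicts the choice of $\kappa$. So $r>\rho$, and
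\[
r_1^a|v(x_0)|\le(2\rho)^a|v(x_1)|\le2^a .
\]
Hence $|\Delta v|\le C|v|$ in $B_{1/4}$, and the local maximum estimate concludes the proof.
\end{proof}

\begin{lemma}\label{mass}
Let $\e$ be small, $w$ a solution of \eqref{W} and $\xi_0=(s_0,t_0)\in Z_\eta(w)$. Put $\tau=\min\{t_0,1\}$ and $\theta_0=\e s_0$. Then
\[
\int_{|\xi-\xi_0|<\tau/2}Ww^2\ge c_\eta\,e^{at_0/2}\,\tau^{2-D}(\e\tau+\cos\theta_0)^{m-1}(\e\tau+\sin\theta_0)^{n-1}.
\]
\end{lemma}
\begin{proof}
Let $x_0\in B$ have coordinates $\xi_0$, and put $r=\e\tau|x_0|/4$. On $B_r(x_0)$ we have $|\xi-\xi_0|<\tau/2$. Since $\alpha\e\to1$, Lemma \ref{reg} applies with a uniform $C_0$ to
\[
v(x)=(r^2|x_0|^\alpha)^{1/(p-2)}u(x_0+rx).
\]
By \eqref{W}, $|v|^{p-2}\approx\tau^2W$. Hence $|v|^p\approx\tau^De^{-at_0}Ww^2$ and $|v(0)|^p\ge c_\eta(1+t_0)^{-D}$. So the mean of $Ww^2$ over $B_r(x_0)$ is at least $c_\eta\tau^{-D}e^{at_0/2}$.

On this ball $\omega$ is comparable to a multiple of Lebesgue measure, and its mass is comparable to $\e^{N-2}\tau^N$. The ball has at least
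\[
c\Big(1+\frac{\cos\theta_0}{\e\tau}\Big)^{m-1}\Big(1+\frac{\sin\theta_0}{\e\tau}\Big)^{n-1}
\]
disjoint images under $O(m)\times O(n)$. Adding their contributions gives the estimate.
\end{proof}

Under the assumptions of Proposition \ref{loc}, this lemma gives
\begin{equation}\label{log}
t\le C|\log\e|\quad\text{on }Z_\eta(w).
\end{equation}
By the \emph{marginal} of a function $\phi$ on $M_\e$ we mean the image of the measure $\phi\,d\omega$ under $\xi\mapsto\e s$.

\begin{lemma}\label{int}
In Proposition \ref{loc}, if $\e s\to\theta_0\in(0,\pi/2)$, then $m\ge2$ and $\theta_0=\theta_*$.
\end{lemma}
\begin{proof}
Along a subsequence, the marginals of $Ww^2$ converge weakly to a measure $\mu$ on $[0,\pi/2]$. Apply \eqref{I1} with $g$ a polynomial in $\cos^2(\e s)$, so that $\Delta g=O(\e^2)$. By Lemma \ref{L2}, the marginals of $|\nabla w|^2$ also converge to $\mu$.

Let $\Theta$ be the closed set of all limit points of angles of points of $Z_\eta(w)$. By Lemma \ref{mass}, $\mu(\{\theta\})\ge cV(\theta)$ for $\theta\in\Theta\cap(0,\pi/2)$. Hence $\theta_0$ is isolated in $\Theta$. If $f$ is Lipschitz and its support is disjoint from $\Theta$, then \eqref{Ag} and Lemma \ref{L2} give $\int f(\e s)^2Ww^2\to0$. So $\mu$ is supported in $\Theta$.

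Now take $f\in C_c^\infty(0,\pi/2)$ equal to $1$ near $\theta_0$, with no other point of $\Theta$ in its support. Passing to the limit in \eqref{I2} with $X=\e^{-1}f(\e s)\partial_s$, we find
\[
\frac1D\,\frac{V'(\theta_0)}{V(\theta_0)}\,\mu(\{\theta_0\})=0 .
\]
Therefore $(n-1)\cot\theta_0=(m-1)\tan\theta_0$.
\end{proof}

\begin{lemma}\label{sing}
In Proposition \ref{loc}, if $\e s\to0$, then $n+1<D$. If $\e s\to\pi/2$, then $m+1<D$.
\end{lemma}
\begin{proof}
The argument does not use $m\le n$, so it suffices to prove the first statement. Suppose that $d:=n+1\ge D$. Then $d\ge3$.

Fix a small $\delta>0$, with $2\delta<\theta_*$ if $m\ge2$, and put
\[
L=\delta/\e,\qquad R=\max\{|\xi|:\ \xi\in Z_\eta(w),\ |\xi|\le2L\}>0 .
\]
By \eqref{log} and Lemma \ref{int}, $R$ is well defined and $\e R\to0$.

In this proof we divide $d\omega$ by $|S^{m-1}||S^{n-1}|\e^{d-2}$. On $\{|\xi|\le2L\}$ the new measure is $(1+O(\delta^2))s^{d-2}ds\,dt$, so functions supported there can be treated as functions on $\R^d_+$ with $s=|z'|$. The energy bound becomes $\int|\nabla w|^2\le C\e^{2-d}$. Set
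\[
\rho=A\max\{R,R^{(d-2)/(d-1)}\},
\]
where $A\ge2$ will be fixed later. Then $\rho\ge2R$ and $\e\rho\to0$. The constants in Steps 1--3 do not depend on $A$. Let $\chi=\chi_0(|\xi|/\rho)$ be a smooth cut-off function, equal to $1$ for $|\xi|\le\rho$ and to $0$ for $|\xi|\ge2\rho$. We compare
\[
I=\int\chi^2(t+d-D)Ww^2,\quad J=\int\frac{\chi^2w^2}{|\xi|},\quad T=\int_{\rho<|\xi|<2\rho}\Big(|\nabla w|^2+\frac{w^2}{t^2}\Big).
\]

\emph{Step 1: decay.} Let $f$ be the product of $\min\{|\xi|/\rho,\rho/|\xi|\}^{(d-1)/2}$ and a standard cut-off function which equals $1$ for $2R\le|\xi|\le L$ and vanishes outside $R<|\xi|<2L$. Then $f=0$ on $Z_\eta(w)$, and \eqref{Ag} gives
\begin{multline*}
(1-4\eta)\int|\nabla(fw)|^2\le\frac{(d-1)^2}4\int\frac{f^2w^2}{|\xi|^2}\\
+C\Big(\frac R\rho\Big)^{d-1}\int_{|\xi|<2R}\frac{w^2}{R^2}+C\Big(\frac\rho L\Big)^{d-1}\int_{|\xi|<2L}\frac{w^2}{L^2}.
\end{multline*}
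The last two integrals are at most $2J/R$ and $C\e^{2-d}$, respectively.

Recall the half-space Hardy inequality $\int|\nabla h|^2\ge\frac{d^2}4\int h^2|z|^{-2}$, valid for $h\in\mathcal D^{1,2}_0(\R^d_+)$. Since $d\le N$, we have $(1-4\eta)d^2>(d-1)^2$. So for small $\delta$ the first term on the right can be absorbed. As $f\approx1$ on $\rho<|\xi|<2\rho$, Hardy's inequality in $t$ then yields
\begin{equation}\label{s1}
T\le C\Big(\frac R\rho\Big)^{d-1}\frac JR+C\e\rho^{d-1}.
\end{equation}

\emph{Step 2: a Poho\v zaev inequality.} For a constant $k>0$, define the vector field $Y$ by
\[
Y^s+iY^t=(s+it)-k\e^2(s+it)^3 .
\]
It is smooth on the cylinder near $s=0$, because $Y^s$ is odd and $Y^t$ is even in $s$. Also $Y^t=0$ at $t=0$. The function $G(\theta)=\theta V'(\theta)/V(\theta)$ is smooth and even near $0$, and $G(0)=d-2$. The Cauchy--Riemann equations give
\[
\nabla Y(\nabla w,\nabla w)=\sigma|\nabla w|^2,\qquad\operatorname{div}Y=2\sigma+g,
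\]
where
\[
\sigma=1-3k\e^2(s^2-t^2),\qquad g=G(\e s)\big(1-k\e^2(s^2-3t^2)\big).
\]
On the support of $\chi$ we have $\sigma=1+o(1)$, $Y^t=(1+o(1))t$, $\nabla g=O(\e)$ and $\Delta g=O(\e^2)$. Since $|G(\theta)-G(0)|\le C\theta^2$, we can fix $k$ so that, on this set,
\begin{equation}\label{sign}
g-(d-2)\sigma=(1+o(1))\big(G(\e s)-G(0)\big)+2(d-2)k\e^2s^2\ge0 .
\end{equation}
Apply \eqref{I2} with $X=\chi^2Y$. The terms containing $\nabla\chi$ are $O(T)$, because $t^2W<\eta$ where $\nabla\chi\neq0$. Thus
\[
\int\chi^2\Big[\frac g2\big(|\nabla w|^2+b^2\e^2w^2\big)+\sigma b^2\e^2w^2+\frac{Y^t-2\sigma-g}pWw^2\Big]=O(T).
\]
We eliminate the gradient term by using \eqref{I1} with the function $g\chi^2$. This gives
\[
\int\chi^2\Big[Y^t+\frac{g-(D-2)\sigma}a\Big]Ww^2=O\Big(T+\e^2\int\chi^2w^2\Big).
\]
By \eqref{sign}, the bracket is at least $c(t+d-D)$. Hence
\begin{equation}\label{s2}
I\le CT+C\e^2\rho J .
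\end{equation}

\emph{Step 3: a weighted estimate.} Put $h=\chi w$. Identity \eqref{I1} with the function $t\chi^2$ gives $\int t|\nabla h|^2\le2I+C\rho T$. In $\R^d_+$ we have $\operatorname{div}(tz/|z|^2)=(d-1)t/|z|^2$, which implies $\int th^2|z|^{-2}\le C\int t|\nabla h|^2$. Consequently
\[
\int_{\R^d_+}\frac{h^2}{|z|}=-\int_{\R^d_+}t\,\partial_t\Big(\frac{h^2}{|z|}\Big)\le\int_{\R^d_+}\Big(\frac{2t|h||\nabla h|}{|z|}+\frac{th^2}{|z|^2}\Big)\le C\int_{\R^d_+}t|\nabla h|^2 .
\]
So $J\le C(I+\rho T)$. Since $\e\rho\to0$, this and \eqref{s2} give
\begin{equation}\label{s3}
I\le CT,\qquad J\le C(1+\rho)T .
\end{equation}

\emph{Step 4: conclusion.} By the choice of $\rho$,
\[
\Big(\frac R\rho\Big)^{d-1}\frac{1+\rho}R\le2A^{2-d},
\]
both for $R\ge1$ and for $R\le1$. We fix $A$ so large that, by \eqref{s3}, the first term on the right of \eqref{s1} is at most $T/2$. Then
\begin{equation}\label{s4}
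I\le CT\le C\e\rho^{d-1}=CA^{d-1}\e\max\{R,1\}R^{d-2}=o(R^{d-2}).
\end{equation}

On the other hand, take $\xi_0\in Z_\eta(w)$ with $|\xi_0|=R$. On the disc of Lemma \ref{mass} we have $\chi=1$ and $t\ge\tau/2$. So
\[
I\ge c\,(\tau+d-D)\,\tau^{2-D}\cdot e^{at_0/2}(\tau+s_0)^{d-2}.
\]
The factor $(\tau+d-D)\tau^{2-D}$ is at least $d-D$ if $d>D$. It equals $\tau^{3-d}\ge1$ if $d=D$. The remaining factor is at least $cR^{d-2}$. This contradicts \eqref{s4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
Combine \eqref{log} with Lemmas \ref{int} and \ref{sing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The assumption says that $\|w\|\le C$. The quantity in the theorem is at most $t^2W$, so Proposition \ref{loc} applies.
\end{proof}

\section{The concentration profile}\label{S4}
\begin{proposition}\label{prof}
Let $\Sigma$ be admissible, of codimension $d$. Let $w$ be nontrivial solutions of \eqref{W} such that, as $\e\to0$,
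\begin{equation}\label{en}
\|w\|^2\le\big(e_d|\Sigma|+o(1)\big)\e^{d-2}.
\end{equation}
Assume one of the following:
\begin{enumerate}[\rm(A)]
\item no admissible orbit has codimension larger than $d$;
\item $t^2W\to0$ uniformly for $\e s\notin\Lambda$, where $\Lambda$ is a closed interval containing $\theta_\Sigma$ and the angle of no other $\Sigma_i$.
\end{enumerate}
Then along a subsequence, up to a change of sign, we have $0<w\le C\sqrt t$, and the corresponding solutions $u$ concentrate on $\Sigma$. In case {\rm(A)} with $m=n$, this holds up to exchanging $y_1$ and $y_2$.
\end{proposition}
\begin{proof}
\emph{Step 1: points of $Z_\eta$.} Let $\eta\in(0,\eta_0]$ and let $\xi_0=(s_0,t_0)\in Z_\eta(w)$ be any sequence of points. By Proposition \ref{loc}, a subsequence of $\e s_0$ converges to the angle $\theta'$ of an admissible orbit $\Sigma'$. In both cases its codimension satisfies $d'\le d$. Lemma \ref{mass} gives
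\begin{equation}\label{m2}
\int_{|\xi-\xi_0|<1/2}Ww^2\ge c_\eta\,\e^{d'-2}e^{at_0/2}\,\tau^{d'-D}\big(1+|s_0-\theta'/\e|\big)^{d'-2}.
\end{equation}
We compare this with \eqref{en} and use $d'<D$. It follows that $d'=d$, that $t_0$ stays in a compact subset of $(0,\infty)$, and that $|s_0-\theta'/\e|$ is bounded if $d>2$. In particular $\Sigma'=\Sigma$, except that $\Sigma_1$ and $\Sigma_2$ may be exchanged in case (A) with $m=n$.

\emph{Step 2: the limit.} By Lemma \ref{bar} we can choose $\xi_0\in Z_{\eta_0}(w)$, and we may assume that $\Sigma'=\Sigma$ for these points. Define
\[
\begin{array}{lll}
\bar s=0,&\widetilde w(z)=w(|z'|,t)&\text{if }\Sigma=\Sigma_1,\\
\bar s=\pi/(2\e),&\widetilde w(z)=w(\bar s-|z'|,t)&\text{if }\Sigma=\Sigma_2,\\
\bar s=s_0,&\widetilde w(z)=w(\bar s+z_1,t)&\text{if }\Sigma=\Sigma_3.
\end{array}
\]
On bounded subsets of $\R^d_+$ we have $\e^{2-d}d\omega=(|\Sigma|+o(1))\,dz$. There $\widetilde w$ solves the equation in \eqref{L} up to linear lower order terms whose coefficients tend to zero smoothly. Since $p<2^*_d$, the bound \eqref{en} and the usual bootstrap show that, along a subsequence, $\widetilde w\to U$ in $C^2_{\rm loc}(\overline{\R^d_+})$. The limit solves \eqref{L}, and $\int|\nabla U|^2\le e_d$.

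We claim that $|s_0-\bar s|$ is bounded. Only the case $m=1$, $\Sigma=\Sigma_2$ needs an argument. If $|s_0-\bar s|\to\infty$ in that case, then a subsequence of $w(s_0+z_1,t)$ converges to a nontrivial solution of \eqref{L} in $\R^2_+$. Since $V(\pi/2)=2|\Sigma_2|$, this gives $\|w\|^2\ge2e_2|\Sigma_2|-o(1)$, contrary to \eqref{en}.

Thus $U\ne0$. By Lemma \ref{GS}, after a change of sign, $U$ is a ground state. It carries all the energy allowed by \eqref{en}. Hence $\e^{2-d}\|w\|^2\to e_d|\Sigma|$ and
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{\e\to0}\ \e^{2-d}\int_{|s-\bar s|+t>L}Ww^2=0 .
\end{equation}
Moreover $|\nabla u|^2dx=\e^{2-D}\big(w_s^2+(w_t+b\e w)^2\big)d\omega$. So every weak limit of $\alpha^{d-D}|\nabla u|^2dx$ is an invariant measure of mass $e_d|\Sigma|$ carried by $\Sigma$. This proves (i).

\emph{Step 3: positivity.} By Step 1, \eqref{m2} and \eqref{tight}, for each $\eta\in(0,\eta_0]$ and all small $\e$,
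\begin{equation}\label{Z}
Z_\eta(w)\subset\{|s-\bar s|\le C_\eta,\ C_\eta^{-1}\le t\le C_\eta\}.
\end{equation}
Since $U>0$, the function $w/\sqrt t$ is positive and uniformly bounded on $Z_{\eta_0}(w)$. Lemma \ref{bar}, applied to $w$ and to $-w$, gives $0\le w\le C\sqrt t$ everywhere. By the strong maximum principle, $w>0$.

\emph{Step 4: uniform decay.} In $B$ we have
\[
-\Delta(\e^au)=\e^{-2}\phi,\qquad\phi=e^{(b+2)\e t}Ww .
\]
By Step 3, $\phi$ is bounded. Outside $Z_\eta(w)$, for small $\e$,
\[
\phi\le Ce^{t/4}\min\{\eta t^{-3/2},\,e^{-t}t^{(p-1)/2}\}\le\beta(\eta)e^{-t/2},
\]
where $\beta(\eta)\to0$ as $\eta\to0$. The Dirichlet potential in $B$ of $\e^{-2}e^{-t/2}=\e^{-2}|x|^{1/(2\e)}$ is at most $4$, by direct computation.

Let $\Sigma^\e$ be the orbit of angle $\e\bar s$, and suppose that $\operatorname{dist}(x,\Sigma^\e)\ge L\e$ with $L$ large. By \eqref{Z}, the set $Z_\eta(w)$ corresponds to a subset of a tube of radius $C_\eta\e$ around $\Sigma^\e$. This tube meets $B_r(x)$ in a set of volume at most $C_\eta\e^dr^{N-d}$. The Green function of $B$ is at most $C(1-|y|)|x-y|^{1-N}$. Summing over dyadic values of $r\ge L\e/2$, we obtain
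\[
\e^au(x)\le4\beta(\eta)+C_\eta L^{1-d}.
\]

Choose first $\eta$ small and then $L$ large. We see that $U\to0$ at infinity, and that $\e^au$ is uniformly small at distance at least $L\e$ from $\Sigma^\e$. Within that distance we have $\alpha^{-a}u=w+o(1)$, $t=\alpha(1-|x|)+o(1)$ and $s-\bar s=\alpha(\theta(x)-\e\bar s)+o(1)$. Hence, along a subsequence, the maximum points of $u$ converge in the variables $z$ to a maximum point of $U$.

By Lemma \ref{GS}, this point lies on the axis of symmetry of $U$. For $\Sigma_3$ we translate $U$ so that the axis is $z'=0$. This proves (iii), and also $\theta(x_\alpha)\to\theta_\Sigma$. For $\Sigma_1$ and $\Sigma_2$, Lemma \ref{GS} and the $C^2$ convergence show that $\widetilde w$ is strictly concave in $z'$ near the limit point. Since $\widetilde w$ is radial in $z'$, the maximum of $u$ lies on $z'=0$. This proves (ii).
\end{proof}

\section{A truncated problem and proofs of Theorems \ref{T2} and \ref{T1}}\label{S5}
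Let $\Sigma$ be admissible, of codimension $d$, and write $S=S_d$. Fix a small $\delta>0$ such that
\[
\Lambda=\{\theta\in[0,\pi/2]:\ |\theta-\theta_\Sigma|\le5\delta\}
\]
contains the angle of no other $\Sigma_i$. We denote by $\partial\Lambda$ its boundary relative to $[0,\pi/2]$.

\begin{proposition}\label{ex}
For all small $\e$ there is a positive solution of \eqref{W}, such that this family satisfies \eqref{en} and condition {\rm(B)} of Proposition \ref{prof}.
\end{proposition}

It suffices to construct these solutions along a subsequence of any given sequence $\e\to0$. Until the end of the construction we divide $d\omega$ and $\|\cdot\|^2$ by $|\Sigma|\e^{d-2}$.

Let $\mathcal X$ be the space of invariant functions in $H^1_0(M_\e)$. Following \cite{DF}, we set
\[
h(t)=\frac1{4pS(1+t)^2},\qquad
g(\xi,w)=\begin{cases}e^{-t}w_+^{p-1}&\text{if }\e s\in\Lambda,\\ \min\{e^{-t}w_+^{p-2},h(t)\}\,w_+&\text{if }\e s\notin\Lambda,\end{cases}
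\]
\[
P(\xi,w)=p\int_0^wg(\xi,r)\,dr,\qquad\Psi(w)=\int P(\xi,w).
\]
Then $P\le e^{-t}|w|^p$ and $P\le\frac p2gw$. Over $\Lambda$, invariant functions are functions of $d$ variables and $p<2^*_d$. Elsewhere $P\le\frac p2hw^2$. Since both weights tend to zero as $t\to\infty$, the functional $\Psi$ is $C^1$ and weakly sequentially continuous on $\mathcal X$. The set $\{\Psi=1\}$ is a $C^1$ hypersurface.

If $d=2$, the measure is $v(\e s)\,ds\,dt$ for a function $v$ with maximum $v(\theta_\Sigma)=1$. For $\Sigma_3$ we have $v=V/V(\theta_*)$. For $m=1$ and $\Sigma=\Sigma_2$ we extend $\Lambda$ and all functions by even reflection about $\pi/2$, and then $v=\sin^{N-2}\theta$ on $(0,\pi)$. In both cases we take $\delta$ so small that
\begin{equation}\label{v}
v>\tfrac12\quad\text{and}\quad(v^{1-2/p})''<0\qquad\text{on }\Lambda .
\end{equation}

\begin{lemma}\label{cc}
Let $d=2$, and let $w\in\mathcal X$ satisfy $\Psi(w)=1$ and $\|w\|^2\le S+o(1)$ as $\e\to0$. Suppose that the marginals of $P(\xi,w)$ and $|\nabla w|^2$ converge to $\mu$ and $\nu$. Then there is $\theta_1\in\Lambda$ such that $\mu(\{\theta_1\})>1/2$ and $\nu(\{\theta_1\})>S/2$. If $\theta_1=\theta_\Sigma$, then
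\begin{equation}\label{conc}
\nu=S\,\delta_{\theta_\Sigma}\qquad\text{and}\qquad\e^2\int w^2\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta(\theta)$ be smooth and compactly supported in $\{v>0\}$. Let $\chi(t)$ be $1$ for $t\le\e^{-1/4}$, $0$ for $t\ge\e^{-1/2}$, and affine in $\log t$ in between. We apply the inequality defining $S$ to $\zeta(\e s)\chi(t)w$. Since $t|\nabla(\zeta\chi)|\to0$ uniformly, the cut-off errors tend to zero by Hardy's inequality. By \eqref{col}, the region $t>\e^{-1/4}$ contributes $o(1)$ to the $L^p$ term. Therefore
\[
S\Big(\int|\zeta|^pv^{-1}d\mu\Big)^{2/p}\le\int\zeta^2v^{-1}d\nu .
\]
By Lions' lemma \cite[Lemma I.2]{Li}, an inequality $\|\zeta\|_{L^p(\mu)}\le C\|\zeta\|_{L^2(\nu)}$ for all test functions, with $p>2$ and finite measures, forces $\mu$ to be purely atomic. So $\mu|_\Lambda=\sum_i\mu_i\delta_{\theta_i}$ with $\mu_i>0$, and
\[
\nu(\{\theta_i\})\ge S\,v(\theta_i)^{1-2/p}\mu_i^{2/p}.
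\]
Outside $\Lambda$ we have $P\le w^2/(8St^2)$, so $\nu(\Lambda^c)\ge2S\mu(\Lambda^c)$ by Hardy's inequality. The mass of $\mu$ is $1$ and that of $\nu$ is at most $S$. Hence
\[
\sum_i\mu_i^{2/p}\big(v(\theta_i)^{1-2/p}-\mu_i^{1-2/p}\big)+\mu(\Lambda^c)\le0 .
\]
So some atom satisfies $\mu_1\ge v(\theta_1)>1/2$, and then $\nu(\{\theta_1\})\ge Sv(\theta_1)$. If $\theta_1=\theta_\Sigma$, this exhausts the bound on $\|w\|^2$, and \eqref{conc} follows.
\end{proof}

\begin{lemma}\label{crit}
Along a subsequence there are $w\in\mathcal X$ and $\lambda\in\R$ such that
\begin{equation}\label{EL}
-\Delta w+b^2\e^2w=\lambda g(\xi,w),\qquad\Psi(w)=1,\qquad\|w\|^2\le S+o(1),
\end{equation}
and
\[
\gamma^2:=\iint_{\operatorname{dist}(s,\,\e^{-1}\partial\Lambda)<1}|\nabla w|^2\,ds\,dt\to0 .
\]
\end{lemma}
\begin{proof}
As test functions we use compactly supported almost minimizers of $S_d$, nonnegative and radial in $z'$, centered at $s=\theta_\Sigma/\e$.

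If $\Sigma$ is $\Sigma_1$ or $\Sigma_2$, let $w$ minimize $\|w\|^2$ on $\{\Psi=1\}$. Then \eqref{EL} holds. If $d>2$, then $\gamma^2\le C\e^{d-2}\|w\|^2\to0$. If $d=2$, the measure $\mu$ of Lemma \ref{cc} is symmetric about $\pi/2$. Hence $\theta_1=\pi/2$, and \eqref{conc} gives $\gamma\to0$.

Now let $\Sigma=\Sigma_3$. Let $\Phi_\sigma$ be the flow of a smooth vector field on $(0,\pi/2)$ which is compactly supported in the interior of $\Lambda$ and equals $\partial_\theta$ for $|\theta-\theta_*|\le4\delta$. Define
\[
j_\sigma=\frac{(v\circ\Phi_\sigma)\,\Phi_\sigma'}{v},\qquad(T_\sigma w)\big(\Phi_\sigma(\theta)/\e,t\big)=j_\sigma(\theta)^{-1/p}\,w(\theta/\e,t).
\]
The maps $T_\sigma$ form a group of isomorphisms of $\mathcal X$. The marginal of $P(\xi,T_\sigma w)$ is the image under $\Phi_\sigma$ of that of $P(\xi,w)$. In particular $\Psi\circ T_\sigma=\Psi$. A change of variables gives
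\begin{equation}\label{q}
q_\sigma(w):=\|T_\sigma w\|^2=\int j_\sigma^{1-2/p}\Big[\frac1{(\Phi'_\sigma)^2}\Big(w_s-\frac{j'_\sigma}{pj_\sigma}\e w\Big)^2+w_t^2+b^2\e^2w^2\Big].
\end{equation}
Consider the functional
\[
\mathcal N(w)=\max\Big\{\max_{|\sigma|\le2\delta}q_\sigma(w),\ 3\int_{|\e s-\theta_*|>\delta}|\nabla w|^2\Big\}.
\]
It is convex and continuous, and $\mathcal N(w)\ge\|w\|^2$. So it has a minimizer $w_0$ on $\{\Psi=1\}$. For a test function $\varphi$ the second entry vanishes when $\e$ is small, while $q_\sigma\to v(\theta_*+\sigma)^{1-2/p}\int_{\R^2_+}|\nabla\varphi|^2$ uniformly in $\sigma$. Since $v\le1$, we get $\mathcal N(w_0)\le S+o(1)$.

Apply Lemma \ref{cc} to a subsequence of $w_0$. The second entry of $\mathcal N$ gives $\nu(\{|\theta-\theta_*|>\delta\})\le S/3$. Hence $\sigma_1:=\theta_*-\theta_1$ satisfies $|\sigma_1|\le\delta$. Put $w_1=T_{\sigma_1}w_0$. Then $\Psi(w_1)=1$ and $\|w_1\|^2\le S+o(1)$, and the atom of mass greater than $1/2$ is now at $\theta_*$. So $w_1$ satisfies \eqref{conc}.

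The coefficients in \eqref{q} are smooth in $(\sigma,\theta)$, and $\Phi_\sigma(\theta)=\theta+\sigma$ for $\theta$ near $\theta_*$ and $|\sigma|\le2\delta$. Therefore \eqref{conc} gives
\[
q_\sigma(w_1)\to S\,v(\theta_*+\sigma)^{1-2/p}\qquad\text{in }C^2([-2\delta,2\delta]).
\]
By \eqref{v}, for small $\e$ the function $\sigma\mapsto q_\sigma(w_1)$ has a unique maximum point $\sigma_\e$ in this interval, and $\sigma_\e\to0$. The second entry of $\mathcal N(w_1)$ tends to zero. Thus
\[
\mathcal N(w_1)=q_{\sigma_\e}(w_1)=q_{\sigma_\e+\sigma_1}(w_0)\le\mathcal N(w_0),
\]
and $w_1$ is also a minimizer.

Near $w_1$ we have $\mathcal N=\max_\sigma q_\sigma$. This function is locally Lipschitz. Since the maximum point is unique, it is G\^ateaux differentiable at $w_1$, with derivative $q_{\sigma_\e}'(w_1)$. Differentiating along $C^1$ curves in $\{\Psi=1\}$, we find that $q'_{\sigma_\e}(w_1)$ is a multiple of $\Psi'(w_1)$. As $\Psi\circ T_{\sigma_\e}=\Psi$, the function $w=T_{\sigma_\e}w_1$ satisfies \eqref{EL}. It equals $w_1$ for $\e s$ near $\partial\Lambda$, so $\gamma\to0$.
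\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
Take $w$ from Lemma \ref{crit}. We have $\|w\|^2=\lambda\int gw$ and $\int gw\ge2/p$. Hence $0<\lambda\le\frac p2S+o(1)$, and for small $\e$
\begin{equation}\label{lh}
\lambda h(t)\le\tfrac15(1+t)^{-2}.
\end{equation}
Testing with the negative part shows that $w\ge0$. The nonlinearity is subcritical in $d$ variables near $\Lambda$ and has linear growth elsewhere. So, for each fixed $\e$, the usual bootstrap shows that $w$ is bounded and continuous.

Let $\e s_0\in\partial\Lambda$ and $Q=\{|s-s_0|<1,\ |t-t_0|<1,\ t>0\}$. Integration in $t$ gives $\|w\|_{H^1(Q)}\le C\gamma(1+t_0)^{1/2}$, with respect to Lebesgue measure. By the planar Sobolev inequality,
\[
\|e^{-t}w^{p-1}\|_{L^2(Q)}\le Ce^{-t_0}\big(\gamma(1+t_0)^{1/2}\big)^{p-1}\le C\gamma .
\]
Local $W^{2,2}$ estimates now yield
\[
w\le\varphi:=C\gamma(1+t)^{1/2}\qquad\text{for }\e s\in\partial\Lambda .
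\]
Let $\psi=(w-\varphi)_+$ for $\e s\notin\Lambda$, and $\psi=0$ otherwise. Then $\psi\in\mathcal X$. Since $-\Delta\varphi=\frac14(1+t)^{-2}\varphi$, inequality \eqref{lh} and Hardy's inequality give
\[
\int|\nabla\psi|^2\le\lambda\int h\psi^2\le\frac45\int|\nabla\psi|^2 .
\]
So $w\le\varphi$ for $\e s\notin\Lambda$. As $\gamma\to0$, it follows that $(1+t)^2e^{-t}w^{p-2}\to0$ uniformly there.

Hence, for small $\e$, $g(\xi,w)=e^{-t}w^{p-1}$ everywhere, and $\lambda=\|w\|^2\le S+o(1)$. The function $\lambda^{1/(p-2)}w$ satisfies the equation in \eqref{W} and condition (B). Its normalized energy is $\lambda^{p/(p-2)}\le e_d+o(1)$, which is \eqref{en}.

The corresponding function $u$ belongs to $H^1_0(B)$, and it solves \eqref{P} weakly because the origin has zero capacity. For fixed $\alpha$ it is $O(|x|^{-b})$. So $|x|^\alpha u^{p-1}$ is bounded when $\alpha>b(p-1)$. Hence $u\in C^2(\overline B)$, and $u>0$ by the strong maximum principle.
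\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{prof}, case (B), to every sequence taken from the family of Proposition \ref{ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The orbit $\Sigma$ in the statement is an admissible orbit of largest codimension. Let $\bar u_\alpha$ be the solutions given by Theorem \ref{T2} for $\Sigma$. Let $\mathcal K_\alpha$ be the set of nontrivial doubly symmetric solutions $u$ with $E(u)\le E(\bar u_\alpha)$. Proposition \ref{prof}, case (A), applies to every sequence $u\in\mathcal K_\alpha$ with $\alpha\to\infty$.

For every large $\alpha$, the quantity $\sup|w|/\sqrt t$ is bounded on $\mathcal K_\alpha$. Otherwise we could choose such a sequence with $\sup|w|/\sqrt t\to\infty$, contrary to that proposition.

Fix such an $\alpha>b(p-1)$. All $u\in\mathcal K_\alpha$ satisfy $|u|\le C_\alpha|x|^{-b}\,\big|\log|x|\big|^{1/2}$, so the functions $|x|^\alpha|u|^{p-1}$ are uniformly bounded. By $W^{2,q}$ and Schauder estimates, $\mathcal K_\alpha$ is relatively compact in $C^2(\overline B)$. It is also closed, since nontrivial solutions satisfy $\|u\|_\infty^{p-2}\ge\lambda_1(B)$. Hence $E$ attains its minimum on $\mathcal K_\alpha$, and a least energy doubly symmetric solution exists.

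Every such solution belongs to $\mathcal K_\alpha$, so the remaining assertions follow from Proposition \ref{prof}.
\end{proof}

\end{document}
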